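\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ini}{in}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}

\title{Relations of two-loop subleading-color partial amplitudes\\
for any number of gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subleading-color single trace partial amplitudes of two-loop gauge
theory obey the Kleiss-Kuijf (KK) relation for $n\le7$ gluons, while
color algebra is known not to enforce it for $n=8,9$. We characterize
their linear relations with constant coefficients for every $n$. A
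relation holds exactly when it annihilates the traces $\Tr([u,v]^k)$ of
all even powers of a single Lie bracket. The integrated MHV amplitudes
obey no further relations. In particular, for $n\ge8$ they violate every
KK relation whose two ordered sets both have at least two elements. The
number of independent partial amplitudes is asymptotic to
$\kappa\,(n-1)!/2$, where $1/21\le\kappa<0.355$. This exceeds the KK
count by a factor of order $n$, and stays a fixed fraction below the
count $(n-1)!/(2e)$ left by reflection and $U(1)$ decoupling.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

Color decomposition writes a gluon amplitude in terms of gauge invariant
partial amplitudes, and relations among these decide how many functions
must be computed. At tree level there is one partial amplitude for each
of the $(n-1)!$ single traces. Besides the reflection and
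$U(1)$-decoupling identities, they obey the Kleiss-Kuijf (KK) relation
\cite{KK,DDM}
\begin{equation}
A(1,\alpha,n,\beta)=(-1)^{|\beta|}\sum_{\sigma\in\alpha\sh\beta^T}
A(1,\sigma,n)~,\label{KK}
\end{equation}
which leaves $(n-2)!$ of them. Here $\beta^T$ is the reverse of $\beta$,
and $\sh$ denotes all mergers that keep the order within each set. At one
loop, the double trace partial amplitudes are sums of single trace ones
\cite{BDDK}.

A new structure appears at two loops. For pure Yang-Mills or
$\mathcal N=4$ theory,
\begin{equation}
\mathcal A^{(2)}_n=N_c^2\,(\text{single traces})+N_c\,(\text{double traces})
+(\text{triple traces})+\sum_{\sigma\in S_{n-1}}\Tr(\sigma,n)\,
A^{SC}(\sigma,n)~.\label{decomp}
\end{equation}
We call the last sum the subleading-color (SC) part. Its coefficients are
also known as $A_{n:1B}$. Using triple cuts, Feng, Jia and Huang
\cite{FJH} found that $A^{SC}$ obeys (\ref{KK}) at six and seven points.
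At eight points their cuts matched only for certain sums of KK relations,
and they asked whether (\ref{KK}) is restored by the loop integration.

Later work has proceeded one multiplicity at a time. By computing color
factors, Edison and Naculich \cite{EN} confirmed (\ref{KK}) for $n\le7$.
They found $1786$ relations at eight points, $14$ fewer than (\ref{KK})
requires, and also too few at nine points. Dunbar \cite{D23} checked up
to $n=12$ that the all-plus formula proposed in \cite{DPS} does obey
(\ref{KK}), and suggested that this might extend to all $n$ and all
helicities. His recent study of color factors through eight points
\cite{D26} concludes that it may not. What, then, are the relations for
general $n$, how many partial amplitudes do they leave, and does
integration add any?

To state the answers, let $W_n$ be the span of the SC parts of all
connected two-loop color factors built from $f^{abc}$, and let
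$r_n=\dim W_n$. A {\sl color relation} is a linear relation among the
$A^{SC}$, with constant coefficients, that holds on all of $W_n$. We
prove the following for $n\ge4$.
\begin{enumerate}
\item With $u,v$ running over Lie polynomials in the generators
$T^{a_1},\dots,T^{a_n}$,
\begin{equation}
W_n=\bigoplus_{k\ \mathrm{even},\ 2\le k\le n/2}
\spn\big\{\Tr([u,v]^k)|_{[n]}\big\}~,\label{mainW}
\end{equation}
where $|_{[n]}$ keeps the terms containing each gluon exactly once.

\item Equation (\ref{KK}) is a color relation if and only if $n\le7$ or
$\min(|\alpha|,|\beta|)\le1$. A different family of relations,
(\ref{Schouten}) below, holds for all $n\ge5$.

\item For $n\ge5$, every constant-coefficient linear relation among the
dimensionally regulated $A^{SC}$ of one MHV helicity configuration is a
color relation. Thus exactly $r_n$ of these functions are linearly
independent. This answers the question of \cite{FJH} in the negative and
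rules out the extension suggested in \cite{D23}.

\item There is a constant $\kappa$ such that, as $n\to\infty$,
\begin{equation}
r_n=\Big(\frac\kappa2+o(1)\Big)(n-1)!~,\qquad
\frac1{21}\le\kappa\le e^{-3/2}\sum_{j\ge0}\frac1{j!\,(j+1)!}<0.355~.
\label{mainr}
\end{equation}
\end{enumerate}
The last statement is our main result. Reflection and decoupling alone
give $1/e=0.367\ldots$ in place of $\kappa$. So for large $n$ there are
more than $0.006\,(n-1)!$ independent relations beyond them, and yet the
KK count is too small by a factor of order $n$.

Section two derives (\ref{mainW}). Section three treats the eight-point
example, the KK relation for general $n$, and the integrated amplitudes.
Section four proves (\ref{mainr}), and section five lists some open
questions. The value $r_9=5418$ is obtained in the Appendix.

\medskip
{\bf Notation:} We use $U(N_c)$ generators with
$\Tr(T^aT^b)=\delta^{ab}$, and treat $N_c$ as a variable and distinct
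traces as independent. The $A^{SC}$ are the same for $SU(N_c)$. The Fierz
identities read
\begin{equation}
\Tr(T^aP)\Tr(T^aQ)=\Tr(PQ)~,\qquad \Tr(T^aPT^aQ)=\Tr P\,\Tr Q~.
\label{Fierz}
\end{equation}
Put $x_i=\eta_iT^{a_i}$, where the $\eta_i$ commute and $\eta_i^2=0$.
Accordingly, let $\U$ be the algebra of words in the letters $x_i$ in
which any word with a repeated letter is zero. For
$S\subset[n]=\{1,\dots,n\}$, let $\U(S)$ be spanned by the words whose
set of letters is $S$. We write $y|_S$ for the component of $y$ in
$\U(S)$, and $y(w)$ for the coefficient of the word $w$.

Let $\g$ be the nilpotent Lie algebra generated by the letters, and let
$G=\exp\g$. We use three standard facts \cite{Reut}.
\begin{itemize}
\item[(a)] For any $a\in S$, the map $w\mapsto\ad(w)x_a$ is an
isomorphism from $\U(S\setminus a)$ to $\g(S)$. Here
$\ad(x_ix_j\cdots)=\ad x_i\,\ad x_j\cdots$. Thus $\dim\g(S)=(|S|-1)!$. We
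call $|S|$ the length of an element of $\g(S)$.
\item[(b)] By the Poincar\'e-Birkhoff-Witt (PBW) theorem,
\begin{equation}
\U(S)=\bigoplus_{\{B_1,\dots,B_j\}}\g(B_1)\cdot\ldots\cdot\g(B_j)~,
\label{PBW}
\end{equation}
summed over partitions of $S$ into blocks. The dots denote the totally
symmetrized product of Lie elements. This defines a commutative product
on $\U$, for which each $\ad v$ is a derivation.
\item[(c)] If $K\in G$ and the words $\alpha,\beta$ share no letter, then
$\sum_{\sigma\in\alpha\sh\beta}K(\sigma)=K(\alpha)K(\beta)$.
\end{itemize}
The grading (\ref{PBW}) by the number of blocks has been applied to color
traces before, for example in \cite{BM}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Color structure of the subleading-color single trace}
%%%%%%%%%%%%%%%%%%%%%%

Throughout we put $m=n-1$ and write the SC part as $\Tr(y\,x_n)$, where
$y\in\U([m])$ has coefficients $y(\sigma)=A^{SC}(\sigma,n)$.

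\subsection{What $U(1)$ decoupling and reflection give}

Decoupling of a leg $i<n$ says that $y$ vanishes when $x_i\to1$. In
(\ref{PBW}) this substitution deletes the block $\{i\}$ if it is present,
and gives zero otherwise. These identities therefore say that $y$ has no
block of size one. Decoupling of leg $n$ says $\Tr y=0$, which is at most
$(n-2)!$ further conditions.

The map $w\mapsto(-1)^{|w|}w^T$ reverses products and equals $-1$ on
$\g$. Hence it is $(-1)^j$ on terms with $j$ blocks, and the reflection
identity says that $j$ is odd. The exponential generating function for
an odd number of blocks, none of size one, is
\begin{equation}
\sinh\Big(\sum_{b\ge2}\frac{t^b}b\Big)
=\frac12\Big(\frac{e^{-t}}{1-t}-(1-t)e^t\Big)~.
\end{equation}
So the two kinds of identity leave $(1/(2e)+o(1))(n-1)!$ partial
amplitudes.

\subsection{The commutator formula}\label{sec:comm}

Every connected two-loop color factor is a combination of theta graphs,
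in which two vertices are joined by three lines and the legs are attached
directly to these lines (see for example \cite{D26}). Indeed, the Jacobi
identity turns a tree attached to a line into commutators of legs. If two
loops are joined by a bridge, it moves the legs off the bridge. Applied
to the bridge itself, it then gives a difference of two theta graphs.

For $g_1,g_2,g_3\in G$ define
\begin{equation}
\Theta(g_1,g_2,g_3)=\Tr\big([T^a,T^b]T^c\big)\,
\Tr\big([g_1T^ag_1^{-1},\,g_2T^bg_2^{-1}]\,g_3T^cg_3^{-1}\big)~.
\end{equation}
If $g_r$ is the ordered product of $e^{x_i}=1+x_i$ over the legs on line
$r$, then $\Theta|_{[n]}$ is the color factor of that theta graph, up to
normalization. For general $g_r$, conjugation by $g_r$ is
$\sum_wg_r(w)\ad(w)$, so $\Theta|_{[n]}$ is a combination of theta
graphs. The $\Theta|_{[n]}$ therefore span exactly the two-loop color
factors.

Put $P=g_1^{-1}g_2$, $Q=g_2^{-1}g_3$ and $R=g_3^{-1}g_1$, so that
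$PQR=1$. From (\ref{Fierz}),
\begin{align*}
\Tr(T^aT^bT^c)\Tr(T^aPT^bQT^cR)&=\Tr(PRQ)~,\\
\Tr(T^aT^cT^b)\Tr(T^aPT^bQT^cR)&=\Tr P\,\Tr Q\,\Tr R~.
\end{align*}
The other two terms of $\Theta$ follow from $g_2\leftrightarrow g_3$.
With $K=PRP^{-1}R^{-1}$ we obtain
\begin{equation}
\Theta=\Tr K+\Tr K^{-1}-\Tr P\,\Tr Q\,\Tr R
-\Tr P^{-1}\Tr Q^{-1}\Tr R^{-1}~.\label{Theta}
\end{equation}
Since $\Tr1=N_c$, the triple products give the first three structures in
(\ref{decomp}). The SC part is $(\Tr K+\Tr K^{-1})|_{[n]}$, where $K$ is
an arbitrary group commutator. This matches the string picture, in which
the SC part comes from a surface with one boundary \cite{DPS}.

Next we replace the group commutator by a Lie bracket. The argument is
the genus one case of Massuyeau's construction of symplectic expansions
\cite{Mas}. In two free variables there are Lie series
$\xi'=\xi+\cdots$ and $\zeta'=\zeta+\cdots$ such that
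\begin{equation}
\log\big(e^\xi e^\zeta e^{-\xi}e^{-\zeta}\big)=[\xi',\zeta']~.
\end{equation}
To see this, suppose the two sides first differ in degree $d\ge3$. Every
Lie polynomial of degree $d$ has the form $[a,\zeta]+[\xi,b]$, so adding
$a$ to $\xi'$ and $b$ to $\zeta'$ removes the difference in that degree.

The substitution $(\xi,\zeta)\to(\xi',\zeta')$ can be inverted degree by
degree, so it gives a bijection of $\g\times\g$. Thus the commutators in
$G$ are exactly the elements $e^{[u,v]}$, and $W_n$ is spanned by
$\Tr\cosh[u,v]\,|_{[n]}$. Rescaling $u$ separates the powers $k$, and
$[u,v]^k$ needs at least $2k$ letters. This proves (\ref{mainW}), except
that the sum is direct, which we see next.

\subsection{Fixing one leg}

Define subspaces of the algebra on the first $m$ letters by
\begin{equation}
X_j=\spn\{z^j\}~,\qquad M_j=\spn\{[v,z^j]\}~,\qquad z=[v,u]~,
\end{equation}
with $u,v$ arbitrary Lie elements. They are stable under rescaling each
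letter, so they split into components $X_j(S)$ and $M_j(S)$. They are
stable under conjugation by $G$, and hence under $\ad\g$. In particular
$M_j\subset X_j$. Both consist of terms with $j$ blocks. We write
$X=\bigoplus_{j\ge0}X_j=\spn\{e^z\}$ and $M=\bigoplus_{j\ge1}M_j$.

Add to $u$ and $v$ terms $u'$ and $v'$ that contain $x_n$. The part of
$\Tr([v+v',u+u']^k)$ containing $x_n$ is
\begin{equation}
k\Tr\big(v'[u,z^{k-1}]\big)-k\Tr\big(u'[v,z^{k-1}]\big)~.
\end{equation}
By fact (a), $u'$ and $v'$ are sums of terms $\ad(w)x_n$. Moving $\ad(w)$
to the other factor of the trace gives $\Tr(y\,x_n)$ with $y\in M_{k-1}$.
Conversely, $u'=x_n$ and $v'=0$ give a spanning set of $M_{k-1}$. Hence
\begin{equation}
W_n=\Big\{\Tr(y\,x_n):\ y\in\bigoplus_{j\ \mathrm{odd}}M_j([m])\Big\}~,
\label{WM}
\end{equation}
and the sum in (\ref{mainW}) is direct by (\ref{PBW}).

Polarizing in $u$ and $v$ gives explicit spanning sets. Let the $u_i$ and
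$v_i$ be Lie polynomials on disjoint sets of letters that cover $S$. Then
$X_j(S)$ and $M_j(S)$ are spanned respectively by
\begin{align}
&\sum_{\pi\in S_j}[v_{\pi(1)},u_1]\cdot\ldots\cdot[v_{\pi(j)},u_j]~,
\label{polX}\\
&\sum_{i=1}^j\ \sum_{\pi\in S_{j+1}}
[v_{\pi(j+1)},[v_{\pi(i)},u_i]]\cdot\prod_{i'\ne i}[v_{\pi(i')},u_{i'}]~,
\label{polM}
\end{align}
with all products symmetrized. In (\ref{polM}) the $v$'s are handed to
the $u$'s in all ways such that one $u$ receives an ordered pair and each
other $u$ receives one.

%%%%%%%%%%%%%%%%%%%%%%
\section{Relations among the partial amplitudes}
%%%%%%%%%%%%%%%%%%%%%%

The space $M_1$ is spanned by $[a,[b,c]]+[b,[a,c]]$ with $a,b,c\in\g$.
Modulo these elements $[a,[b,c]]$ is totally antisymmetric, so it
vanishes by the Jacobi identity. Hence $M_1([m])=\g([m])$ for $m\ge3$.
The term $k=2$ in (\ref{mainW}) is therefore the space of tree color
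factors, which has dimension $(n-2)!$ and obeys (\ref{KK}) \cite{DDM}.
For $n\le7$ there is no other term. This explains the result of
\cite{FJH,EN}.

\subsection{The example of eight points}

For $n=8$ the term $k=4$ appears, and only the linear parts of $u$ and
$v$ contribute to it. Attach to leg $i$ the two-component vector
$(u(i),v(i))$, and put $\omega_{ij}=u(i)v(j)-u(j)v(i)$. The coefficient
of $\Tr(1,\dots,8)$ in $\frac14\Tr([u,v]^4)$ is
\begin{equation}
F(1,\dots,8)=\omega_{12}\omega_{34}\omega_{56}\omega_{78}
+\omega_{23}\omega_{45}\omega_{67}\omega_{81}~.
\end{equation}
So an eight-point relation is a color relation exactly when it holds for
tree color factors and for $F$.

The multilinear $SL_2$ invariants of eight vectors form the irreducible
representation $[4,4]$ of $S_8$, of dimension $14$. Since $F\neq0$, its
permutations span this representation, and $r_8=720+14=734$. This agrees
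with the count $2520-1786$ of \cite{EN}, and identifies the
representation left undetermined there.\footnote{Decoupling accounts for
$1696$ of the $1786$ relations \cite{D23}, leaving $90$. This differs
from the figure of $55$ quoted in \cite{D26}.}

To test (\ref{KK}) on $F$, give each leg one of the vectors $\sx=(1,0)$
and $\sy=(0,1)$, with $\sx$ on legs $1$ and $8$. Then $-F(1,\sigma,8)$ is
the coefficient of the word $\sigma$ in $\sy\sz\sz\sy$, where
$\sz=\sx\sy-\sy\sx$. The four factors are Lie elements, so the sum over
$\alpha\sh\beta^T$ is found by sending each factor whole to $\alpha$ or
to $\beta^T$. Thus $-\sum_\sigma F(1,\sigma,8)$ is the coefficient of
$\alpha\otimes\beta^T$ in
\[
2\,\sz\otimes\sy\sz\sy+\sy\sy\otimes\sz\sz\quad(|\alpha|=2)~,\qquad
2\,\sy\sz\otimes\sz\sy+2\,\sz\sy\otimes\sy\sz\quad(|\alpha|=3)~.
\]
We find
\begin{equation}
\begin{array}{c|c|c|c}
\alpha&\beta&\text{left side of (\ref{KK})}&\text{right side of (\ref{KK})}\\
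\hline
\sx\sy&\sy\sy\sx\sy&1&-2\\
\sx\sy\sy&\sy\sx\sy&-1&2
\end{array}
\end{equation}
Reflection exchanges the roles of $\alpha$ and $\beta$. So (\ref{KK})
fails for $(|\alpha|,|\beta|)=(2,4)$, $(3,3)$ and $(4,2)$.

\subsection{The general case}

Since $W_n$ is invariant under relabeling, the validity of (\ref{KK})
depends only on $(|\alpha|,|\beta|)$. For $|\beta|=0$ it is trivial, and
for $|\beta|=1$ it is the decoupling identity. Reflection then gives the
cases $|\alpha|\le1$.

Now introduce a new leg $0$ and substitute $x_1\to[x_1,x_0]$. This adds a
vertex to each color graph, so it maps $W_n$ into $W_{n+1}$. The new
coefficients $A'$ vanish unless $0$ is adjacent to $1$, and
\[
A'(\dots,1,0,\dots)=-A'(\dots,0,1,\dots)=A(\dots,1,\dots)~.
\]
Relation (\ref{KK}) for $A'$, with the sets $(0\alpha,\beta)$ or
$(\alpha,\beta0)$, therefore reduces to (\ref{KK}) for $A$ with the sets
$(\alpha,\beta)$. A failure thus persists when either set is lengthened.
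Every pair of sizes that are both at least two, with sum at least six, is
reached from $(2,4)$, $(3,3)$ or $(4,2)$. This proves statement 2.

Other relations do hold for all $n\ge5$. For any ordering $\gamma$ of the
legs $5,\dots,n-1$,
\begin{equation}
\Big(\sum_{\sigma\in12\sh34\sh\gamma}+\sum_{\sigma\in13\sh42\sh\gamma}
+\sum_{\sigma\in14\sh23\sh\gamma}\Big)A^{SC}(\sigma,n)=0~.
\label{Schouten}
\end{equation}
Since $M\subset X$, it suffices to check this for $y=K|_{[m]}$ with
$K=e^{[u,v]}$. We have $K(x_ix_j)=\omega_{ij}$. By fact (c) the left side
is
$K(\gamma)(\omega_{12}\omega_{34}+\omega_{13}\omega_{42}
+\omega_{14}\omega_{23})$, which vanishes by the Schouten identity.

\subsection{Relations after loop integration}

The coefficients of color graphs in an actual amplitude are not
arbitrary, so the amplitude could obey more relations than $W_n$ does. We
exclude this using the known infrared poles \cite{Catani,ADS,BN}.

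With four-dimensional external states, the renormalized amplitude is
$\mathbf Z\,\mathcal H$, where $\mathcal H$ is finite. With
$a=\alpha_s/4\pi$, the factor $\mathbf Z$ is given by \cite{BN}
\begin{equation}
\log\mathbf Z=a\Big(\frac{\Gamma_0'}{4\epsilon^2}
+\frac{\mathbf\Gamma_0}{2\epsilon}\Big)
+a^2\Big(-\frac{3\beta_0\Gamma_0'}{16\epsilon^3}
+\frac{\Gamma_1'-4\beta_0\mathbf\Gamma_0}{16\epsilon^2}
+\frac{\mathbf\Gamma_1}{4\epsilon}\Big)+O(a^3)~.
\end{equation}
In our theories $\beta_0$, $\Gamma_0'$, $\Gamma_1'$ and
$\mathbf\Gamma_0-4\mathbf D$ are scalars divisible by $N_c$, where
\[
\mathbf D=\sum_{i<j}\mathbf T_i\!\cdot\!\mathbf T_j\,L_{ij}~,\qquad
L_{ij}=\log\frac{\mu^2}{-s_{ij}}~.
\]
The operator $\mathbf T_i\!\cdot\!\mathbf T_j$ adds a gluon line between
legs $i$ and $j$. Everything is polynomial in $N_c$ in the trace basis,
so terms with an explicit factor of $N_c$ have no SC part. Therefore
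\begin{equation}
\mathcal A_n^{(2)}\big|_{SC}=\frac2{\epsilon^2}\,
\big(\mathbf D^2\mathcal A_n^{\rm tree}\big)\big|_{SC}+O(1/\epsilon)~.
\label{pole}
\end{equation}
This form of the leading pole is due to Naculich, Nastase and Schnitzer
\cite{NNS}. Let $\varphi$ be a constant linear form on SC parts that
annihilates the double pole for one MHV configuration, with $n\ge5$. We
show that $\varphi$ vanishes on $W_n$.

First we separate the logarithms. Continue the identity to complex
kinematics. For $n\ge5$, each $s_{ij}$ vanishes at collinear points where
no other $s_{kl}$ does. Circling such a zero shifts $L_{ij}$ alone, and
leaves the rational tree amplitude unchanged. A polynomial that vanishes
on a translated lattice of full rank is zero, so the coefficient of each
monomial in the $L_{ij}$ vanishes separately. In particular, for distinct
$i,j,k,l$, the form $\varphi$ annihilates
$(\mathbf T_i\!\cdot\!\mathbf T_j)(\mathbf T_k\!\cdot\!\mathbf T_l)
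\mathcal A_n^{\rm tree}$.

Next we separate the trees. Up to an overall factor \cite{PT,DDM},
\[
\mathcal A_n^{\rm tree}=\sum_{\sigma\in S_{n-2}}
\frac{C_\sigma}{\langle1\sigma_1\rangle\langle\sigma_1\sigma_2\rangle
\cdots\langle\sigma_{n-2}\,n\rangle\langle n1\rangle}~,
\]
where the chains $C_\sigma$ span all tree color factors. The holomorphic
spinors can be varied freely. Successive residues at
$\langle1\sigma_1\rangle=0$, $\langle1\sigma_2\rangle=0$, and so on,
isolate a single term. Hence $\varphi$ annihilates
\begin{equation}
(\mathbf T_i\!\cdot\!\mathbf T_j)(\mathbf T_k\!\cdot\!\mathbf T_l)\,C
\qquad\text{for every tree color factor }C~.\label{TTC}
\end{equation}

Finally, the SC parts of (\ref{TTC}) span $W_n$. Since
$\Theta(g_1,g_2,g_3)=\Theta(1,g_1^{-1}g_2,g_1^{-1}g_3)$, it is enough to
consider theta graphs whose first line carries no legs. Suppose another
line carries at most one leg. Then $P$ or $R$ equals $1$ or $1\pm x_i$,
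so $\Tr K^{\pm1}=N_c$ and there is no SC part. Otherwise, choose adjacent
legs $i,j$ on the second line and $k,l$ on the third. Deleting the
segment between $i$ and $j$ and the segment between $k$ and $l$ leaves a
tree, so the graph has the form (\ref{TTC}). This proves statement 3.

%%%%%%%%%%%%%%%%%%%%%%
\section{The number of independent partial amplitudes}
%%%%%%%%%%%%%%%%%%%%%%

By (\ref{WM}) we must estimate the dimension of the span of
(\ref{polM}). The idea is to isolate one term of that sum by giving the
$v$'s strictly increasing lengths. This works as long as each $v$ fits
inside its block. The required lengths grow on average by a factor
smaller than $2$ per block, and typical block sizes grow faster.

The proof has six steps. The first writes $r_n$ as an average over block
sizes. The second and third construct many leading terms. The fourth
shows that the construction succeeds with positive probability. The fifth
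proves that the limit exists, and the last bounds it.

\medskip
{\bf The first step: leading terms.} List the blocks of a partition in
decreasing order of their smallest letters, so that the last block
contains the smallest letter of all. Call the list of sizes
$c=(b_1,\dots,b_j)$ the {\sl type}, and let $\U_c(S)$ be the part of
(\ref{PBW}) of type $c$. Choosing the last block and a basis element for
it gives $(|S|-1)!/(|S|-b_j)!$ possibilities. By induction,
\begin{equation}
\dim\U_c(S)=\frac{|S|!}{b_1(b_1+b_2)\cdots(b_1+\dots+b_j)}~.\label{dimc}
\end{equation}

Order the types of a given total size lexicographically, {\sl reading
from the right}. For a subspace $N\subset\U(S)$, let $\ini_cN$ consist of
the type $c$ components of those elements of $N$ that have no component
of larger type. Then $\dim N=\sum_c\dim\ini_cN$. Define
\begin{equation}
p(c)=\frac{\dim\ini_cX(S)}{\dim\U_c(S)}~,\qquad
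q(c)=\frac{\dim\ini_cM(S)}{\dim\U_c(S)}~,\qquad p(\emptyset)=1~.
\end{equation}
These depend only on $c$.

The part of $e^z|_S$ in which a given set $B$ is a block equals
$z|_B\cdot e^z|_{S\setminus B}$. So the corresponding part of any element
of $X(S)$ lies in $\g(B)\cdot X(S\setminus B)$. Apply this to the last
block. Together with $M\subset X$, it gives
\begin{equation}
q(c,b)\le p(c,b)\le p(c)~.\label{mono}
\end{equation}

To handle all $m$ together we use the Feller coupling for random
permutations \cite{ABT}. Mark each integer $r\ge1$ independently with
probability $1/r$. Let $1=\rho_0<\rho_1<\cdots$ be the marked integers,
and from now on put $b_i=\rho_i-\rho_{i-1}$. The $\rho_i$ form a Markov
chain with
\begin{equation}
\Prob(\rho_{i+1}>r\mid\rho_i)=\rho_i/r\qquad
\text{for integers }r\ge\rho_i~.\label{rho}
\end{equation}
Equivalently, $\rho_{i+1}=\lceil\rho_i/U\rceil$ with $U$ uniform on
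$(0,1)$.

Let $j=j(m)$ be the number of marks in $[m]$, and set
\[
c^{(m)}=(b_1,\dots,b_{j-1},\,m+1-\rho_{j-1})~.
\]
A given value of $c^{(m)}$ has probability
$m^{-1}\prod_{i=1}^{j-1}(\rho_i-1)^{-1}$, which is (\ref{dimc}) divided
by $m!$. The last entry of $c^{(m)}$ is uniform on $[m]$. Since $M$ is
graded by the number of blocks, (\ref{WM}) gives
\begin{equation}
\frac{r_{m+1}}{m!}=\E\big[q(c^{(m)})\,\mathbf 1_{j(m)\ \rm odd}\big]~,
\qquad\frac{\dim X([m])}{m!}=\E\,p(c^{(m)})~.\label{average}
\end{equation}

\medskip
{\bf The second step: writing a block as a bracket.} Fix $l\ge0$. In the
ordinary free Lie algebra, the elements of degree greater than $l$ form a
subalgebra. By the Shirshov-Witt theorem it is free, and any multigraded
complement $Y_l$ of its derived algebra generates it freely \cite{Reut}.
Its enveloping algebra is thus the tensor algebra on $Y_l$. By PBW, the
free associative algebra is a free left module over this enveloping
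algebra. It follows that multiplication
\begin{equation}
\bigoplus_{S'\subset S}Y_l(S')\otimes\U(S\setminus S')\longrightarrow\U(S)
\label{inj}
\end{equation}
is injective.

Write $\dim Y_l(S')=\nu(l,l')\,l'!$ for $|S'|=l'$. We count the
multilinear part of the enveloping algebra once as a tensor algebra and
once by PBW. This gives
$(1-\sum_{l'}\nu(l,l')t^{l'})^{-1}=\exp\sum_{i>l}t^i/i$, that is,
\begin{equation}
\sum_{l'>l}\nu(l,l')\,t^{l'}=1-(1-t)\exp\sum_{i=1}^l\frac{t^i}i~.
\end{equation}
The right side is entire and equals $1$ at $t=1$. So the $\nu(l,l')$ are
the transition probabilities of a strictly increasing Markov chain
$l_0<l_1<\cdots$. Differentiating at $t=1$, with $H_l=\sum_{i\le l}1/i$,
we get
\begin{equation}
\E[\,l_{i+1}\mid l_i=l\,]=e^{H_l}\le\tfrac95\,l+1~.\label{mean}
\end{equation}
The inequality is clear for $l=0,1$. For $l\ge2$, note that
$e^{H_l}/(2l+1)$ decreases, because $e^{1/l}<(2l+1)/(2l-1)$, and that its
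value at $l=2$ is $e^{3/2}/5<9/10$.

Let $B$ be a block with smallest letter $a$. For $l<l'<|B|$, let
$E(B;l,l')\subset\g(B)$ be spanned by
\[
[h,\ad(w)x_a]~,\qquad h\in Y_l\text{ of length }l'~,
\]
where $w$ is a word in the remaining letters. By fact (a) and
(\ref{inj}), it has dimension $\nu(l,l')\dim\g(B)$. For fixed $l$, the
sum of these subspaces over $l'$ is direct.

We also need a version with two brackets. For $l<l'<l''<l'''$ with
$l'+l''+l'''<|B|$, let $E(B;l,l',l'',l''')$ be spanned by
$\ad(h'h''h'''w)x_a$. Here $h'\in Y_l$, $h''\in Y_{l'}$ and
$h'''\in Y_{l''}$ have lengths $l'$, $l''$ and $l'''$. Using (\ref{inj})
three times, these subspaces again form a direct sum for fixed $l$, and
have dimensions $\nu(l,l')\nu(l',l'')\nu(l'',l''')\dim\g(B)$.

Each element of $E(B;l,l',l'',l''')$ is a combination of terms
\begin{equation}
[v,[v',u]]+[v',[v,u]]~,\qquad u\text{ contains }x_a~,\quad
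v,v'\text{ have lengths}\ge l'~.\label{double}
\end{equation}
To see this, take three Lie elements $h_1,h_2,h_3$ and work modulo right
multiples of anticommutators of Lie monomials in them. Then
\[
h_1h_2h_3\equiv\tfrac12[h_1,h_2]h_3\equiv\tfrac14[[h_1,h_2],h_3]~.
\]
With the Jacobi identity this gives
$h_1[h_2,h_3]\equiv\frac14[h_1,[h_2,h_3]]$. Directly, however,
$h_1[h_2,h_3]\equiv\frac12[h_1,[h_2,h_3]]$. So all triple brackets are
congruent to zero, and hence so is $h_1h_2h_3$. Applying $\ad$ gives
(\ref{double}).

\medskip
{\bf The third step: extending a leading term.} Let $c$ be a type,
possibly empty, and start the chain $l_i$ with $l_0$ equal to the total
size of $c$. We claim that for $s\ge1$ and any positive integers
$d_1,\dots,d_s$,
\begin{equation}
q(c,d_1,\dots,d_s)\ \ge\ p(c)\;
\Prob\big(l_i<d_i\text{ for }1\le i<s,\ \ l_s+l_{s+1}+l_{s+2}<d_s\big)~.
\label{key}
\end{equation}

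Fix the last $s$ blocks $B_1,\dots,B_s$ of a partition of this type, and
let $S_0$ be the set of remaining letters. For each path
$(l_1,\dots,l_{s+2})$ obeying the inequalities, consider
\begin{equation}
\ini_cX(S_0)\cdot E(B_1;l_0,l_1)\cdot\ldots\cdot
E(B_{s-1};l_{s-2},l_{s-1})\cdot E(B_s;l_{s-1},l_s,l_{s+1},l_{s+2})~.
\label{prod}
\end{equation}
The sum of these spaces over paths is direct: the factor for $B_1$
distinguishes $l_1$, then the factor for $B_2$ distinguishes $l_2$, and
so on. The fraction of $\U_c(S_0)\cdot\g(B_1)\cdot\ldots\cdot\g(B_s)$
that they fill is the right side of (\ref{key}). It remains to show that
(\ref{prod}) lies in $\ini_{(c,d_1,\dots,d_s)}M$.

Take $y\in X(S_0)$ with no component of type larger than $c$. For $i<s$
take $z_i=[v_i,u_i]\in\g(B_i)$, where $v_i$ has length $l_i$. Take
$z_s=[v_s,[v_s',u_s]]+[v_s',[v_s,u_s]]\in\g(B_s)$, where $v_s$ and $v_s'$
have lengths at least $l_s$. In every case $u_i$ contains the smallest
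letter of $B_i$.

Write $y$ as a combination of sums (\ref{polX}). The $v$'s in these sums
have length at most $l_0<l_1$. Adjoin the new $u$'s and $v$'s to the
arguments of each sum and form (\ref{polM}). The same combination of the
resulting sums is an element $\tilde y\in M$.

In each term of $\tilde y$, the last block is the one built on $u_s$. Its
size is at most $d_s$, with equality only if $u_s$ receives $v_s$ and
$v_s'$, since these are longer than all other $v$'s. If equality holds,
the preceding block is the one built on $u_{s-1}$. Its size is at most
$d_{s-1}$, with equality only if $u_{s-1}$ receives $v_{s-1}$. Continuing
in this way,
\[
\tilde y=y\cdot z_1\cdot\ldots\cdot z_s
+\big(\text{terms of type smaller than }(c,d_1,\dots,d_s)\big)~.
\]
So the type $c$ component of $y$, multiplied by
$z_1\cdot\ldots\cdot z_s$, lies in $\ini_{(c,d_1,\dots,d_s)}M$. By the
second step, the span of these products contains (\ref{prod}). This
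proves (\ref{key}).

\medskip
{\bf The fourth step: comparing the two chains.} Run the chains $\rho_i$
and $l_i$ independently, from arbitrary values $\rho_0=\rho$ and $l_1=l$.
We claim that
\begin{equation}
\Prob\big(l_i<b_i\text{ for all }i\ge1\big)\ \ge\
\frac{\rho}{\rho+10(l+1)}~.\label{survive}
\end{equation}
It suffices to prove this for finitely many conditions, which we do by
induction on their number. With no conditions it is trivial.

By (\ref{rho}), the first condition holds with probability
$\rho/(\rho+l)$. Given that it holds, $\rho_1$ is distributed as
$\lceil(\rho+l)/U\rceil$, so $1/\rho_1$ has mean at most
$1/(2(\rho+l))$. By independence and (\ref{mean}), the conditional mean
of $\chi=10(l_2+1)/\rho_1$ is at most $(9l+10)/(\rho+l)$. By the
induction hypothesis and Jensen's inequality, the remaining conditions
hold with conditional probability at least
\[
\E\,\frac1{1+\chi}\ \ge\ \frac1{1+\E\chi}\ \ge\
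\frac{\rho+l}{\rho+10l+10}~.
\]
Multiplying the two probabilities gives (\ref{survive}).

Now return to $\rho_0=1$. We will apply (\ref{key}) to $c^{(m)}$, with
$c=(b_1,\dots,b_\tau)$ and $s=j(m)-\tau$. Here $\tau$ is a finite index
determined by the marks and independent of $m$, so that $s\to\infty$
almost surely.

The last condition in (\ref{key}) is then harmless. For fixed $l_0$,
(\ref{mean}) gives $\E\,l_i=O(1.8^i)$, and (\ref{rho}) gives
$\E[1/\rho_i]\le2^{-i}$. By Markov's inequality and the Borel-Cantelli
lemma, almost surely $l_i\le1.85^i$ and $\rho_i\ge1.9^i$ for all large
$i$. Since $m\ge\rho_{j(m)-1}$, we get $(l_s+l_{s+1}+l_{s+2})/m\to0$
almost surely. The last entry of $c^{(m)}$ is uniform on $[m]$, so the
last condition holds with probability tending to one.

\medskip
{\bf The fifth step: existence of the limit.} By (\ref{mono}), the
sequence $p(b_1,\dots,b_i)$ decreases to a limit $p_\infty$. Define
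\begin{equation}
\kappa=\E\,p_\infty~.
\end{equation}
Again by (\ref{mono}),
\begin{equation}
q(c^{(m)})\le p(c^{(m)})\le p(b_1,\dots,b_{j(m)-1})\longrightarrow
p_\infty\quad\text{almost surely}~.\label{upper}
\end{equation}

For the opposite bound we start the construction just before a large
jump. Fix an integer $J\ge2$, and let $\tau$ be the first $i\ge0$ with
$\rho_{i+1}>J\rho_i$. Each step has this property with conditional
probability $1/J$, so $\tau$ is almost surely finite. Condition on
$\rho_0,\dots,\rho_{\tau+1}$ and take $l_0=\rho_\tau-1$. By
(\ref{mean}), $\E[l_1+1]\le2\rho_\tau$ and $\E[l_2+1]\le4\rho_\tau$.

Since $b_{\tau+1}>(J-1)\rho_\tau$, the condition $l_1<b_{\tau+1}$ fails
with probability at most $2/(J-1)$. The index $\tau+1$ is a stopping
time, so (\ref{survive}) applies to the conditions $l_i<b_{\tau+i}$ with
$i\ge2$. The probability that one of them fails is at most
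$10\,\E[l_2+1]/\rho_{\tau+1}\le40/J$. Since
$p(b_1,\dots,b_\tau)\ge p_\infty$, inequality (\ref{key}) gives
\[
\limsup_{m\to\infty}\ \E\max\big(p_\infty-q(c^{(m)}),\,0\big)
\le\frac2{J-1}+\frac{40}J~.
\]
Let $J\to\infty$ and use (\ref{upper}). We conclude that $q(c^{(m)})$ and
$p(c^{(m)})$ both converge to $p_\infty$ in $L^1$.

It remains to impose that $j(m)$ is odd. If $\Phi$ is a bounded function
of the marks in a fixed interval $[r_0]$, then $\E[(-1)^{j(m)}\Phi]$ is a
constant times $\prod_{r=r_0+1}^m(1-2/r)$, which tends to zero. Such
functions approximate $p_\infty$ in $L^1$, so
$\E[(-1)^{j(m)}p_\infty]\to0$. Now (\ref{average}) gives
\begin{equation}
\frac{r_{m+1}}{m!}\longrightarrow\frac\kappa2~,\qquad
\frac{\dim X([m])}{m!}\longrightarrow\kappa~.\label{limits}
\end{equation}

\medskip
{\bf The last step: bounds on $\kappa$.} Use (\ref{key}) with $\tau=0$.
Then $c$ is empty, $l_0=0$, and $l_1=1$ with probability one. Inequality
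(\ref{survive}) with $\rho=l=1$ gives
\[
\kappa=\lim_{m\to\infty}\E\,q(c^{(m)})\ge\frac1{21}~.
\]

For the upper bound, let $z^{(2)}$ be the part of length two of
$z=[u,v]$. In the commutative product,
$e^z=e^{z^{(2)}}\cdot e^{z-z^{(2)}}$, and the second factor has only
blocks of size at least three. On a given set of $2j$ letters, the
coefficients of the first factor are products of the $\omega_{ab}$. These
are multilinear $SL_2$ invariants of $2j$ vectors, and such invariants
form a space of dimension $(2j)!/(j!\,(j+1)!)$. The values of the first
factor therefore span at most this dimension. This saving comes from the
same Schouten identity as (\ref{Schouten}).

Hence $\dim X([m])/m!$ is at most the coefficient of $t^m$ in
\[
\Big(\sum_{j\ge0}\frac{t^{2j}}{j!\,(j+1)!}\Big)\,
\frac{e^{-t-t^2/2}}{1-t}~.
\]
This coefficient tends to
$e^{-3/2}\sum_j1/(j!\,(j+1)!)=0.3549\ldots$. Together with
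(\ref{limits}), this completes the proof of (\ref{mainr}).

%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%

The subleading-color single trace at two loops is spanned by the traces
of even powers of one Lie bracket. The square gives the tree color
factors, and the fourth power needs eight gluons. This is why the KK
relation holds through seven points and no further. The infrared double
pole of the MHV amplitude already spans the whole color space, so loop
integration restores none of the missing relations. At large $n$ the
number of independent partial amplitudes is of order $(n-1)!$.

Several questions remain. We have proved that $\kappa$ exists and have
bounded it, but have not found its value or a closed formula for $r_n$.
Statement 3 concerns regulated MHV amplitudes. It does not exclude extra
relations for finite remainders, or for helicities with vanishing tree
amplitude, such as the all-plus case of \cite{D23}. Finally, we have
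treated only relations among the $A^{SC}$ themselves. Formula
(\ref{Theta}) contains the other trace structures too, and may allow a
similar count for the full two-loop amplitude.

\appendix
%%%%%%%%%%%%%%%%%%%%%%
\section{The nine-point amplitude}
%%%%%%%%%%%%%%%%%%%%%%

For $n=9$ we need the term $k=4$ of (\ref{mainW}). By Schur-Weyl duality
we may allow repeated letters from a vector space $V$ and decompose under
$GL(V)$. The part of degree nine of $\Tr([u,v]^4)$ is spanned by
\[
\Tr\big([\sx,[\mathsf s,\mathsf t]]\,[\sx,\sy]^3\big)~,\qquad
\sx,\sy,\mathsf s,\mathsf t\in V~.
\]
The tensors $\sx\otimes(\sx\wedge\sy)^3$ span the representation $[4,3]$.
Our space is therefore a quotient of
\begin{equation}
[4,3]\otimes[1,1]=[5,4]\oplus[4,4,1]\oplus[5,3,1]\oplus[4,3,1,1]~.
\end{equation}
Restriction from $S_9$ to $S_8$ removes one box in all possible ways. By
(\ref{WM}) the result is the part of degree eight of $M_3$. We use this
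to decide which of the four summands survive.

First take $\dim V=2$, with basis $\sx,\sy$ and $\sz=[\sx,\sy]$. Every
Lie element of degree two is a multiple of $\sz$. Expanding
$[v,[v,u]^3]$, the part of degree eight of $M_3$ is spanned by
$[a,[b,\sz^3]]$ with $a,b\in V$. This is symmetric in $a$ and $b$,
because $[\sz,\sz^3]=0$. It is nonzero for $a=b=\sx$, where the word
$\sx\sx(\sx\sy)^3$ has coefficient one. So $M_3$ contains $[5,3]$ and
does not contain $[4,4]$. It follows that $[5,4]$ and $[4,4,1]$ are
absent, and that $[5,3,1]$ is present.

Next take four independent letters, and put $v=\sx$ and
$u=\sy+[\mathsf s,\mathsf t]$. The component of $[v,[v,u]^3]$ with block
sizes $4,2,2$ is $3\,[\sx,[\sx,[\mathsf s,\mathsf t]]]\cdot\sz\cdot\sz$.
Taking the exterior product of the first three letters of the long block
turns that block into $-2\,(\sx\wedge\mathsf s\wedge\mathsf t)\otimes\sx$.
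A further exterior product with the first letter of one $\sz$ is still
nonzero. So $M_3$ contains a diagram with at least four rows, which can
only come from $[4,3,1,1]$.

The two surviving representations of $S_9$ have dimensions $162$ and
$216$. Thus
\begin{equation}
r_9=7!+162+216=5418~.
\end{equation}

\end{document}
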